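\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,bottom=2.8cm,top=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\PSH}{\textnormal{PSH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for complex Monge-Amp\`ere equations]{Sharp gradient and distance estimates for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient, H\"older and distance estimates for complex Monge-Amp\`ere equations whose logarithmic density is a difference of quasi-plurisubharmonic functions. No Ricci lower bound is assumed, and the optimal H\"older exponent is determined for all values of the integrability parameters. Under the hypotheses of Fu, Guo and Song, their diameter bound improves to $d_g\le Cd_\theta^{(p-1)/(p+n-1)}$, and the potential is Lipschitz for the background metric when $p\ge n+1$. The exponent and the threshold are optimal on every compact K\"ahler manifold of dimension $n\ge2$.
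\end{abstract}

\maketitle

\section{Introduction}

The complex Monge-Amp\`ere equation produces a K\"ahler metric from a volume form, and one would like to know how much of the geometry of this metric stays under control when the volume form degenerates. Let $(X,\theta)$ be a compact connected K\"ahler manifold of complex dimension $n\ge 2$, and let $\Omega$ be a smooth volume form with $\int_X\Omega=\int_X\theta^n$. By the theorems of Yau \cite{Y} and Aubin \cite{A}, the equation
\begin{equation}\label{ma}
(\theta+\ddbar\varphi)^n=e^{\lambda\varphi}\Omega,\qquad \lambda=0\text{ or }1,
\end{equation}
has a unique smooth solution, which we normalize by $\sup_X\varphi=0$ if $\lambda=0$. We write $g$ for the metric of $\omega=\theta+\ddbar\varphi$, and $d_g$, $d_\theta$ for the two distance functions. Norms are taken with respect to $\theta$ unless indicated otherwise. Ko\l odziej \cite{K} proved that $\varphi$ is uniformly bounded if
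\begin{equation}\label{lp}
\|\Omega/\theta^n\|_{L^p(X)}\le K
\end{equation}
for some $1<p\le\infty$. Throughout, $q\in[1,\infty)$ is the conjugate exponent of $p$.

Fu, Guo and Song \cite[Theorem 1.1]{FGS} added the curvature condition
\begin{equation}\label{ric}
\Ric(\Omega)=-\ddbar\log\Omega\ge -A\theta,
\end{equation}
and deduced from \eqref{lp} and \eqref{ric} the uniform estimates
\begin{equation}\label{fgs}
|\nabla\varphi|_g\le C,\qquad \Ric(g)\ge -Cg,\qquad \textnormal{Diam}(X,g)\le C.
\end{equation}
The diameter bound is now known without \eqref{ric}; see \cite{L,GPSS,GGZ}. In particular, Y. Li \cite{L} showed that a $C^{2\alpha}$ bound for $\varphi$, with $2\alpha<1$, implies $d_g\le Cd_\theta^{\alpha}$ (see also \cite{GSS2}). Improving on \cite{DDGHKZ}, Hu and Zhou \cite{HZ} recently proved that \eqref{lp} gives such a bound for every $\alpha<1/(nq)$; for the endpoint see \cite{Hes}. No larger exponent follows from \eqref{lp} alone. Under \eqref{lp} and \eqref{ric}, Guo, Song and Sturm \cite{GSS1} combined Li's estimate with a stability theorem to identify the Gromov-Hausdorff limits of the solutions with $X$. Under the same hypotheses, the Laplacian estimate of P\u aun \cite{P} yields the exponent $1-n/p$ when $p>n$. We will see that neither $1/(nq)$ nor $1-n/p$ is optimal in this class.

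Our estimates hold in a larger class, suggested by the degenerate equation of Yau \cite{Y},
\begin{equation}\label{yau}
(\theta+\ddbar\varphi)^n=\frac{\sum_i|\sigma_{E_i}|^{2\beta_i}}{\sum_j|\sigma_{F_j}|^{2\alpha_j}}\,\theta^n .
\end{equation}
Here $\sigma_{E_i}$, $\sigma_{F_j}$ are holomorphic sections of hermitian line bundles and $\alpha_j,\beta_i>0$. Condition \eqref{ric} is modeled on the case of a constant numerator. In general the logarithms of the numerator and denominator are both quasi-plurisubharmonic, and there is no Ricci lower bound. We therefore consider volume forms satisfying
\begin{equation}\label{dsh}
\Omega=e^{\psi^+-\psi^-}\theta^n,\qquad \psi^\pm\in\PSH(X,A\theta),\qquad \psi^\pm\le0,\qquad \int_Xe^{-s\psi^-}\theta^n\le K,
\end{equation}
where $A>0$ and $0<s<\infty$. Since $\Omega\le e^{-\psi^-}\theta^n$, there is no loss in assuming $s\le p$, and we always do so. For $0<\alpha<1$, the symbol $C^{2\alpha}$ means $C^{0,2\alpha}$ if $2\alpha\le1$ and $C^{1,2\alpha-1}$ otherwise.

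The following is our main result.

\begin{theorem}\label{main1}
Suppose that $\Omega$ satisfies \eqref{lp} and \eqref{dsh} with $\psi^\pm$ smooth, and let
$$\gamma=\frac{s}{s+nq}.$$
There exists $C=C(X,\theta,p,s,K,A)>0$ such that the solution of \eqref{ma} satisfies the following estimates.
\begin{enumerate}
\item $|\nabla\varphi|_g^2\le Ce^{-\psi^+}$.
\smallskip
\item $C^{-1}e^{\psi^+}\theta\le\omega\le Ce^{-\psi^-}\theta$.
\smallskip
\item $\|\varphi\|_{C^{2\gamma}(X)}\le C$, and $d_g(x,y)\le Cd_\theta(x,y)^\gamma$ for all $x,y\in X$.
\smallskip
\item $|\nabla\varphi|_\theta\le C$ if $s\ge nq$, and $\|\nabla\varphi\|_{L^{2nqs/(nq-s)}(X)}\le C$ if $1<s<nq$.
\end{enumerate}
\end{theorem}

Part (2) is not new. The upper bound is P\u aun's estimate \cite{P,BBEGZ}, and the lower bound is a weighted Schwarz lemma. Part (1) extends the gradient estimate in \eqref{fgs} to volume forms with no Ricci lower bound. A weight is to be expected there, since on a Riemann surface one has $|\nabla\varphi|_g^2=e^{\psi^--\psi^+}|\nabla\varphi|^2_\theta$ when $\lambda=0$.

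The setting of \cite{FGS} is the case where $\psi^+$ is constant and $s=p$.

\begin{corr}\label{cor1}
Suppose that $\Omega$ satisfies \eqref{lp} and \eqref{ric} with $1<p<\infty$. Then, in addition to \eqref{fgs},
$$C^{-1}d_\theta\le d_g\le Cd_\theta^{\gamma},\qquad \|\varphi\|_{C^{2\gamma}(X)}\le C,\qquad\text{where }\gamma=\frac{p-1}{p+n-1},$$
and $C=C(X,\theta,p,K,A)$. Moreover, $|\nabla\varphi|_\theta\le C$ if $p\ge n+1$, and $\nabla\varphi$ is bounded in $L^{2np/(n+1-p)}(X)$ if $p<n+1$.
\end{corr}

This exponent is strictly larger than both $1/(nq)$ and $1-n/p$, for every $p$ and $n$ under consideration. Our second theorem shows that the exponents above cannot be raised. Put
$$\gamma_*=\max\Big\{\frac{s}{s+nq},\ \frac1{nq}\Big\},$$
so that $\gamma_*=\gamma$ exactly when $s\ge nq/(nq-1)$. This range includes $s=p$.

\begin{theorem}\label{main2}
Fix any $(X,\theta)$, $\lambda$, $p$ and $s$ as above.
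\begin{enumerate}
\item For every $\alpha\in(\gamma_*,1)$ there are $A,K>0$ and a sequence of smooth data satisfying \eqref{lp} and \eqref{dsh} whose solutions satisfy
$$\|\varphi_j\|_{C^{2\alpha}(X)}\to\infty,\qquad \sup_{x\ne y}\frac{d_{g_j}(x,y)}{d_\theta(x,y)^\alpha}\to\infty .$$
\item If $nq/(nq-1)\le s<nq$ and $t>2nqs/(nq-s)$, there is such a sequence with $\|\nabla\varphi_j\|_{L^t(X)}\to\infty$.
\end{enumerate}
If $s=p$, the volume forms can be chosen to satisfy \eqref{ric} as well.
\end{theorem}

Consequently $\gamma_*$ is the supremum of the H\"older exponents valid for all $A$ and $K$, for the distance and (after doubling) for the potential. For $s\ge nq/(nq-1)$ it is attained by Theorem \ref{main1}. For smaller $s$ it is the exponent of \cite{HZ}, so the structure \eqref{dsh} then gives no gain. In that last range we do not determine the best Sobolev exponent for $\nabla\varphi$.

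The estimates for the potential pass to singular data such as \eqref{yau}.

\begin{corr}\label{cor2}
Suppose that $\int_X\Omega=\int_X\theta^n$ and that \eqref{lp} and \eqref{dsh} hold, with $\psi^\pm$ not necessarily smooth. Then the bounded solution of \eqref{ma} lies in $C^{2\gamma}(X)$, with $\gamma=s/(s+nq)$, and satisfies part (4) of Theorem \ref{main1}.
\end{corr}

To prove part (3) of Theorem \ref{main1}, we approximate $\varphi$ by the solution of a truncated equation and interpolate. Truncation, stability and interpolation are also used by Hu and Zhou \cite{HZ}, who need a flow to bound the Laplacian of their approximations. Our observation is that truncating $\psi^-$ preserves \eqref{dsh}, so that P\u aun's estimate bounds the Laplacian linearly in the truncation level. The passage from potentials to distances follows \cite{L}. The examples in Theorem \ref{main2} are weighted homogeneous K\"ahler cones, obtained from a momentum construction of Calabi type (cf. \cite{HS}).

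\section{Proof of Theorem \ref{main1}}

In this section $C$ denotes a constant depending only on $X,\theta,p,s,K,A$. We write $\Delta=\tr_\omega\ddbar$ and $\Delta_\theta=\tr_\theta\ddbar$. We use Ko\l odziej's theorem \cite{K} in the following form: if $(\theta+\ddbar v)^n=h\theta^n$ with $v\in\PSH(X,\theta)$ smooth and $\sup_Xv=0$, then for each $p_1>1$ the norm $\|v\|_{L^\infty}$ is bounded in terms of $X,\theta,p_1$ and $\|h\|_{L^{p_1}}$.

\begin{lemma}\label{c0}
$\|\varphi\|_{L^\infty(X)}\le C$.
\end{lemma}

\begin{proof}
For $\lambda=0$ this is Ko\l odziej's theorem. For $\lambda=1$, let $v$ be the solution with $\lambda=0$. The maximum principle applied to $\varphi-v$ gives $v\le\varphi\le v-\inf_Xv$.
\end{proof}

If $\lambda=0$, we replace $\psi^-$ by $\psi^-+\varphi$. This function is nonpositive and $(A+1)\theta$-plurisubharmonic, and it differs from $\psi^-$ by a uniformly bounded amount. After enlarging $A$ and $K$, we may therefore assume in both cases that
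\begin{equation}\label{red}
\omega^n=e^\varphi G\,\theta^n,\qquad G=e^{\psi^+-\psi^-},\qquad\|G\|_{L^p}\le K,
\end{equation}
with $\psi^\pm$ as in \eqref{dsh}. The normalization of the total mass of $\Omega$ will not be used again in this section. Put $\Theta^\pm=A\theta+\ddbar\psi^\pm\ge0$. Then $\Ric(\omega)=\Ric(\theta)+\theta-\omega+\Theta^--\Theta^+$, and hence
\begin{equation}\label{ric2}
-C\theta-\omega-\Theta^+\le\Ric(\omega)\le C\theta+\Theta^-,\qquad \tr_\omega\Theta^\pm=A\tr_\omega\theta+\Delta\psi^\pm .
\end{equation}

We include the proof of part (2), because the dependence of the constant matters later.

\begin{lemma}\label{c2}
There exists $C_0$, depending only on $X,\theta,A$ and an upper bound for $\|\varphi\|_{L^\infty}$, such that
$$\tr_\theta\omega\le C_0e^{-\psi^-},\qquad \tr_\omega\theta\le C_0e^{-\psi^+}.$$
\end{lemma}

\begin{proof}
The Aubin-Yau and Chern-Lu inequalities state that
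$$\Delta\log\tr_\theta\omega\ge-\frac{\tr_\theta\Ric(\omega)}{\tr_\theta\omega}-B_0\tr_\omega\theta,\qquad
\Delta\log\tr_\omega\theta\ge\frac{\langle\Ric(\omega),\theta\rangle_\omega}{\tr_\omega\theta}-B_0\tr_\omega\theta,$$
with $B_0=B_0(X,\theta)$. For a form $\Theta\ge0$ we have $\tr_\theta\Theta\le\tr_\theta\omega\cdot\tr_\omega\Theta$ and $\langle\Theta,\theta\rangle_\omega\le\tr_\omega\theta\cdot\tr_\omega\Theta$. Using \eqref{ric2} and $\Delta\varphi=n-\tr_\omega\theta$, we find $B=B(X,\theta,A)$ such that both functions
$$H_1=\log\tr_\theta\omega+\psi^--B\varphi,\qquad H_2=\log\tr_\omega\theta+\psi^+-B\varphi$$
satisfy $\Delta H_i\ge\tr_\omega\theta-nB-1$. Thus $\tr_\omega\theta\le nB+1$ at a maximum point of either one. This bounds $H_2$ from above, since $\psi^+\le0$. It also bounds $H_1$, since
$$e^{\psi^-}\tr_\theta\omega\le e^{\psi^-}\frac{\omega^n}{\theta^n}(\tr_\omega\theta)^{n-1}\le e^\varphi(\tr_\omega\theta)^{n-1}.\qedhere$$
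\end{proof}

Next we prove part (1). The term $e^{\psi^+}$ in the test function absorbs the gradient of the weight.

\begin{lemma}\label{grad}
$|\nabla\varphi|_g^2\le Ce^{-\psi^+}$.
\end{lemma}

\begin{proof}
Write $\psi=\psi^+$. Fix a coordinate ball on a neighborhood of whose closure $\theta=\ddbar\rho$, and let $0\le\eta\le1$ be a smooth cut-off function supported in the ball. The function $u=\rho+\varphi$ is bounded and $\ddbar u=\omega$. All gradients in this proof are $(1,0)$-gradients measured by $g$. Lemma \ref{c2} gives
\begin{equation}\label{cut}
|\nabla\rho|^2+|\nabla\eta|^2+|\Delta\eta|\le C\tr_\omega\theta\le Ce^{-\psi}.
\end{equation}
By a covering argument, it suffices to bound $\eta^2e^\psi N$, where $N=|\nabla u|^2$.

Since $u_{j\bar k}=g_{j\bar k}$, covariant differentiation in a unitary frame gives
$$N_j=\sum_ku_{jk}u_{\bar k}+u_j,\qquad \Delta N=\sum_{j,k}|u_{jk}|^2+n+\Ric(\nabla u,\overline{\nabla u}).$$
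The first identity implies $N\sum|u_{jk}|^2\ge|\nabla N-\nabla u|^2\ge|\nabla N|^2-2\Real\langle\nabla N,\nabla u\rangle$. Hence, where $N>0$, \eqref{ric2} and \eqref{cut} yield
\begin{equation}\label{boch}
\Delta(\log N+\psi)\ge-\frac2N\Real\langle\nabla\log N,\nabla u\rangle-Ce^{-\psi}.
\end{equation}
Consider a maximum point of
$$H=\log(\eta^2N)+\psi+e^\psi+e^u.$$
If $N\le1$ at this point, then $H\le C$ and we are done. Otherwise, $\nabla H=0$ reads
$$\nabla\log N=-2\eta^{-1}\nabla\eta-(1+e^\psi)\nabla\psi-e^u\nabla u,$$
so the first term on the right of \eqref{boch} is at least $-4\eta^{-1}|\nabla\eta|-4|\nabla\psi|$. We also have
$$\Delta e^\psi\ge e^\psi|\nabla\psi|^2-C\ge4|\nabla\psi|-Ce^{-\psi},\qquad \Delta e^u\ge e^uN,\qquad\Delta\log\eta^2\ge-C\eta^{-2}e^{-\psi}.$$
Adding these inequalities gives $0\ge\Delta H\ge e^uN-C\eta^{-2}e^{-\psi}$. Thus $\eta^2e^\psi N\le C$ at the maximum point, and so $H\le C$ everywhere.
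\end{proof}

The following self-improvement allows us to reach the exponent $\gamma$ itself.

\begin{lemma}\label{open}
There exist $s'>s$ and $K'>0$, depending only on $X,\theta,s,K,A$, such that $\int_Xe^{-s'\psi^-}\theta^n\le K'$.
\end{lemma}

\begin{proof}
Otherwise there are nonpositive $\psi_j\in\PSH(X,A\theta)$ with $\int_Xe^{-s\psi_j}\theta^n\le K$ and $\int_Xe^{-(s+1/j)\psi_j}\theta^n\to\infty$. They are bounded in $L^1$, so a subsequence converges in $L^1$ to some $\psi\in\PSH(X,A\theta)$, and $e^{-s\psi}\in L^1$ by Fatou's lemma. The openness theorem \cite{Be,GZ} says that then $e^{-s_1\psi}\in L^1$ for some $s_1>s$. The semicontinuity theorem of Demailly and Koll\'ar \cite[Main Theorem 0.2]{DK} says that then $e^{-s_2\psi_j}\to e^{-s_2\psi}$ in $L^1$ for every $s_2\in(s,s_1)$. This is a contradiction.
\end{proof}

We now come to the main step. Note that $s/(nq)=\gamma/(1-\gamma)$.

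\begin{lemma}\label{approx}
There exist uniform constants $\kappa>\gamma/(1-\gamma)$ and $T_0$ with the following property. For each $T\ge T_0$ there is $\varphi_T\in C^\infty(X)$ such that
$$0<\theta+\ddbar\varphi_T\le CT\theta,\qquad 0\le\varphi_T-\varphi\le CT^{-\kappa}.$$
\end{lemma}

\begin{proof}
Fix a smooth convex function $\chi$ on $\mathbb R$ with $\chi(\tau)=\max(\tau,0)$ for $|\tau|\ge1$. For $T\ge e$ set
$$\psi_T=\chi(\psi^-+\log T)-\log T,\qquad G_T=e^{\psi^+-\psi_T}.$$
Since $0\le\chi'\le1$, we have $\psi_T\in\PSH(X,A\theta)$. Moreover $\max(\psi^-,-\log T)\le\psi_T\le0$, and $\psi_T=\psi^-$ outside the set $E_T=\{\psi^-<1-\log T\}$. By Lemma \ref{open}, $E_T$ has volume at most $CT^{-s'}$. Choose $p_1\in(1,p)$ so close to $1$ that
$$\kappa:=\frac{s'}n\Big(\frac1{p_1}-\frac1p\Big)>\frac s{nq}.$$
As $0\le G-G_T\le G\mathbf 1_{E_T}$, H\"older's inequality gives
\begin{equation}\label{small}
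m:=\|G-G_T\|_{L^{p_1}}\le CT^{-n\kappa}.
\end{equation}

By the Aubin-Yau theorem there is a K\"ahler form $\omega_T=\theta+\ddbar\varphi_T$ with
$$\omega_T^n=e^{\varphi_T}G_T\theta^n.$$
Since $G_T\le G$, the maximum principle gives $\varphi\le\varphi_T$. If $m=0$, then $\varphi_T=\varphi$. If $m>0$, we bound $\varphi_T-\varphi$ by a perturbation argument like that of \cite{GLZ}. Solve
$$(\theta+\ddbar v)^n=c\Big(1+\frac{G-G_T}m\Big)\theta^n,\qquad\sup_Xv=0,$$
where $c$ is the normalizing constant. Then $C^{-1}\le c\le1$, and $\|v\|_{L^\infty}\le C$ by Ko\l odziej's theorem with exponent $p_1$. Define $\epsilon>0$ by $c\,\epsilon^n=me^{\sup_X\varphi}$. By \eqref{small} we have $\epsilon\le CT^{-\kappa}$, and we choose $T_0$ so that $\epsilon\le1/2$.

Let $x_0$ be a maximum point of
$$Q=(1-\epsilon)(\varphi_T-\varphi)+\epsilon(v-\varphi).$$
At $x_0$ we have $\omega\ge(1-\epsilon)\omega_T+\epsilon(\theta+\ddbar v)$. Taking $n$-th powers and dropping the mixed terms,
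$$e^\varphi G\ge(1-\epsilon)^ne^{\varphi_T}G_T+e^{\varphi}(G-G_T)\qquad\text{at }x_0.$$
Therefore $(\varphi_T-\varphi)(x_0)\le-n\log(1-\epsilon)\le2n\epsilon$. Since $v-\varphi$ is bounded, we get $\sup_XQ\le C\epsilon$, and then $\varphi_T-\varphi\le C\epsilon\le CT^{-\kappa}$ on $X$.

In particular $\varphi_T$ is uniformly bounded. Lemma \ref{c2}, applied with $\psi_T$ in place of $\psi^-$, gives $\tr_\theta\omega_T\le Ce^{-\psi_T}\le CT$.
\end{proof}

\begin{lemma}\label{holder}
$\|\varphi\|_{C^{2\gamma}(X)}\le C$.
\end{lemma}

\begin{proof}
If $h\in C^\infty(X)$ satisfies $|h|\le M_0$ and $|\Delta_\theta h|\le M_2$, with $0<M_0\le M_2$, then
\begin{equation}\label{interp}
\|h\|_{C^{2\gamma}(X)}\le CM_0^{1-\gamma}M_2^\gamma.
\end{equation}
Indeed, let $r$ be a small fixed multiple of $(M_0/M_2)^{1/2}$. The rescaled interior estimates for $\Delta_\theta$ give $|\nabla h|\le CM_0/r$, and they bound the $C^{2\gamma}$ seminorm of $h$ on each ball of radius $r$ by $CM_0r^{-2\gamma}$. Pairs of points at distance at least $r$ are handled by the bounds on $h$ and $\nabla h$.

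Let $T_k=2^kT_0$. By Lemma \ref{approx},
$$\varphi=\varphi_{T_0}+\sum_{k\ge0}(\varphi_{T_{k+1}}-\varphi_{T_k}).$$
By \eqref{interp}, the first term is bounded in $C^{2\gamma}$, and the $k$-th summand has norm at most $CT_k^{\gamma-\kappa(1-\gamma)}$. The exponent is negative, so the series converges.
\end{proof}

\begin{lemma}\label{dist}
For every $x\in X$ and $0<\delta\le1$,
\begin{equation}\label{morrey}
\int_{B_\theta(x,\delta)}(\tr_\theta\omega)\,\theta^n\le C\delta^{2n-2+2\gamma}.
\end{equation}
Consequently $d_g\le Cd_\theta^\gamma$.
\end{lemma}

\begin{proof}
The total integral of $\tr_\theta\omega$ is fixed, so we may assume that $\delta$ is small and $T=\delta^{2\gamma-2}\ge T_0$. Then $T^{-\kappa}\le\delta^{2\gamma}$. Let $0\le\eta\le1$ be supported in $B_\theta(x,2\delta)$, with $\eta=1$ on $B_\theta(x,\delta)$ and $|\Delta_\theta\eta|\le C\delta^{-2}$. By Lemma \ref{approx},
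$$\int_X\eta\tr_\theta\omega\,\theta^n=\int_X\eta\tr_\theta\omega_T\,\theta^n+\int_X(\varphi-\varphi_T)\Delta_\theta\eta\,\theta^n\le C\delta^{2n}(T+\delta^{-2}T^{-\kappa}),$$
which proves \eqref{morrey}.

For $y\in X$, the Lipschitz function $h=d_g(y,\cdot)$ satisfies $|\nabla h|^2_\theta\le C\tr_\theta\omega$ almost everywhere. Hence $\int_{B_\theta(x,\delta)}|\nabla h|_\theta\,\theta^n\le C\delta^{2n-1+\gamma}$ for all $x$ and $\delta\le 1$. Morrey's lemma \cite[Theorem 7.19]{GT} bounds the $\gamma$-H\"older seminorm of $h$ by $C$. Since $h(y)=0$, the distance estimate follows.
\end{proof}

If $s\ge nq$, then $2\gamma\ge1$, and Lemma \ref{holder} gives $|\nabla\varphi|_\theta\le C$. The next lemma, based on Hedberg's argument \cite{He}, completes the proof of Theorem \ref{main1}.

\begin{lemma}
If $1<s<nq$, then $\|\nabla\varphi\|_{L^{2nqs/(nq-s)}(X)}\le C$.
\end{lemma}

\begin{proof}
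Let $E=n+\tr_\theta\omega\ge|\Delta_\theta\varphi|$, and let $M\ge1$ be its Hardy-Littlewood maximal function. By Lemma \ref{c2} and the maximal inequality, $\|M\|_{L^s}\le C$. Green's formula for $\theta$ gives
$$|\nabla\varphi|_\theta(x)\le C\int_Xd_\theta(x,\cdot)^{1-2n}E\,\theta^n.$$
For $0<\delta\le1$, the integral over $B_\theta(x,\delta)$ is at most $C\delta M(x)$. Since $2\gamma<1$, summing \eqref{morrey} over dyadic annuli bounds the remaining integral by $C\delta^{2\gamma-1}$. With $\delta=M(x)^{-1/(2-2\gamma)}$ we obtain
$$|\nabla\varphi|_\theta\le CM^{\frac{1-2\gamma}{2-2\gamma}}=CM^{\frac{nq-s}{2nq}}.\qedhere$$
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $\Omega=e^{-f}\theta^n$. By \eqref{ric}, $f\in\PSH(X,A'\theta)$ for a uniform $A'$, and so $\int_X(\sup_Xf-f)\theta^n\le C$. The set $\{f\le\log2\}$ carries at least half of the mass of $\Omega$, so its volume is bounded below by \eqref{lp}. It follows that $\sup_Xf\le C$. Also $\sup_Xf\ge0$, by the normalization of $\Omega$. Thus \eqref{dsh} holds with $s=p$ and uniform constants for
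$$\psi^+=-\sup_Xf\ge-C,\qquad\psi^-=f-\sup_Xf.$$
Parts (1) and (2) of Theorem \ref{main1} give $|\nabla\varphi|_g\le C$ and $\omega\ge C^{-1}\theta$. Hence $d_g\ge C^{-1}d_\theta$ and $\Ric(\omega)=\Ric(\Omega)+\lambda(\theta-\omega)\ge-C\omega$. The remaining statements follow from parts (3) and (4), because $nq/p=n/(p-1)$.
\end{proof}

Every function in $\PSH(X,A\theta)$ is a decreasing limit of smooth ones \cite{BK}. Corollary \ref{cor2} therefore follows from Theorem \ref{main1} and the next lemma, which will be used again in Section \ref{sec4}.

\begin{lemma}\label{smooth}
Let $\Omega$ and $\psi^\pm$ be as in Corollary \ref{cor2}, and let $\varphi$ be the bounded solution of \eqref{ma}. Suppose that smooth functions $\psi_j^\pm\in\PSH(X,A\theta)$ decrease to $\psi^\pm$. Then there are $k(j)\ge j$ and $c_j\to0$ such that, for large $j$, the pairs
$$(\psi^+_{k(j)}+c_j-2,\ \psi_j^--2)$$
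satisfy the hypotheses of Theorem \ref{main1} with uniform constants, and the corresponding solutions $\varphi_j$ converge uniformly to $\varphi$.
\end{lemma}

\begin{proof}
For large $j$ we have $\psi_j^\pm\le1$, by Dini's argument. For fixed $j$, the norms $\|e^{\psi_k^+-\psi_j^-}\|_{L^p}$ decrease to $\|e^{\psi^+-\psi_j^-}\|_{L^p}\le K$ as $k\to\infty$. For $p=\infty$ this again uses Dini's argument, together with the fact that the supremum of a quasi-plurisubharmonic function equals its essential supremum. Choose $k(j)\ge j$ so that the norm is at most $K+1$.

The resulting densities are bounded in $L^p$ and converge almost everywhere to $\Omega/\theta^n$, hence also in $L^1$. So the constants $c_j$ that normalize the total mass tend to $0$. The integral bound in \eqref{dsh} holds because $\psi_j^-\ge\psi^-$.

By Theorem \ref{main1} the $\varphi_j$ are bounded and equicontinuous. The Monge-Amp\`ere operator is continuous under uniform convergence, so every limit is a continuous solution of \eqref{ma}. The normalized bounded solution is unique (see \cite{GuZ}), and therefore $\varphi_j\to\varphi$.
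\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec4}

We first construct the local models. Write $z=(z',z_n)\in\mathbb C^{n-1}\times\mathbb C$. For $a>0$ and $b>1$ put
$$W=(n-1)a+b,\qquad \delta_r(z',z_n)=(r^az',r^bz_n)\quad(r>0).$$

\begin{prop}\label{cone}
Let $L^->b-1$ satisfy $L^-\ge W-n$, and set $L^+=L^--(W-n)\ge0$. There exist plurisubharmonic functions $\Phi,h^+,h^-$ on $\mathbb C^n$, smooth outside the origin, with the following properties.
\begin{enumerate}
\item $\Phi$ is continuous, and it is positive and strictly plurisubharmonic outside the origin.
\item $\Phi\circ\delta_r=r^2\Phi$ and $h^\pm\circ\delta_r=h^\pm+2L^\pm\log r$.
\item $\det(\Phi_{j\bar k})=e^{h^+-h^-}$ outside the origin.
\end{enumerate}
If $L^+=0$, then $h^+=0$.
\end{prop}

\begin{proof}
{\bf Step 1: the profile.} The probability measure $d\mu=(n-1)(1-\xi)^{n-2}d\xi$ on $[0,1]$ has mean $1/n$. Let $\epsilon>0$ be small, with $n\epsilon<(n-1)a$. Choose smooth nondecreasing functions $k^\pm$ on $[0,1]$ such that
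\begin{itemize}
\item $k^+=0$ on $[0,1-\epsilon]$ and $k^+=L^+$ near $1$;
\item $k^-=0$ near $0$ and $k^-=L^-$ on $[1-\epsilon,1]$;
\item the difference $k=k^--k^+$ satisfies $\int k\,d\mu=b-1$.
\end{itemize}
This is possible for small $\epsilon$. Indeed, $0\le\int k^+d\mu\le L^+\epsilon^{n-1}$, the integral $\int k^-d\mu$ can take any value in $(L^-\epsilon^{n-1},L^-)$, and $0<b-1<L^-$.

Define $H$ on $[0,1)$ by
\begin{equation}\label{ode}
(1-\xi)^{n-2}H(\xi)=\int_0^\xi(1-\tau)^{n-2}\big(b-n\tau-k(\tau)\big)\,d\tau.
\end{equation}
The right side vanishes at $\xi=1$, by the choice of $k$. The function $b-n\tau-k(\tau)$ equals $b$ at $\tau=0$ and is strictly decreasing on $[0,1-\epsilon]$. On $[1-\epsilon,1]$ we have $k\ge W-n$, so it is at most $n\epsilon-(n-1)a<0$ there. It therefore changes sign exactly once, and $H>0$ on $(0,1)$. Near $1$ we have $k=W-n$, which gives $H=(1-\xi)(a-1+\xi)$. Hence $H$ is smooth on $[0,1]$, with
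\begin{equation}\label{ends}
H(0)=H(1)=0,\qquad H'(0)=b,\qquad H'(1)=-a.
\end{equation}
Let $\xi:\mathbb R\to(0,1)$ be an increasing diffeomorphism solving $d\xi/dy=H(\xi)$, and let $\beta(y)$ be a primitive of $\xi(y)$.

\smallskip
{\bf Step 2: the potentials.} Where $z'\ne0$ and $z_n\ne0$, put
$$x_1=\frac1a\log|z'|^2,\qquad x_2=\frac1b\log|z_n|^2,\qquad y=x_2-x_1,$$
and define
$$\Phi=e^{x_1+\beta(y)},\qquad h^\pm=L^\pm x_1+\int_{-\infty}^yk^\pm(\xi(y'))\,dy'.$$
The dilation $\delta_r$ fixes $y$ and adds $2\log r$ to $x_1$, so (2) holds. As functions of $(x_1,x_2)$, the $h^\pm$ are convex, with nonnegative partial derivatives $L^\pm-k^\pm$ and $k^\pm$. The gradient of $\Phi$ is $\Phi\cdot(1-\xi,\xi)$, and its Hessian is
$$\Phi\cdot\big[(1-\xi,\xi)^{\otimes2}+H(\xi)\,(1,-1)^{\otimes2}\big],$$
which is positive definite with determinant $\Phi^2H$. So all three functions are plurisubharmonic.

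The form $\ddbar\Phi$ has the eigenvalue $\Phi(1-\xi)/(a|z'|^2)$ on the $n-2$ directions of $\mathbb C^{n-1}$ orthogonal to $z'$. On the two remaining directions its determinant is $\Phi^2H/(a^2b^2|z'|^2|z_n|^2)$. Since $|z'|^{2(n-1)}|z_n|^2=e^{Wx_1+by}$, we obtain
$$\log\det(\Phi_{j\bar k})=(n-W)x_1+n\beta(y)-by+\log\big((1-\xi)^{n-2}H(\xi)\big)+\textnormal{const}.$$
By \eqref{ode}, the derivative of this expression in $y$, at fixed $x_1$, is $-k(\xi)$. It therefore differs from $h^+-h^-$ by a constant. Multiplying $\Phi$ by a positive constant gives (3).

\smallskip
{\bf Step 3: smoothness.} We have $h^\pm=L^\pm x_1$ for $y\ll0$, and $h^\pm=L^\pm x_2+\textnormal{const}$ for $y\gg0$. Hence $h^\pm$ extend smoothly to $\mathbb C^n\setminus\{0\}$.

Near $\xi=0$, \eqref{ends} shows that $by-\log\xi$ and $\beta=\int\xi H^{-1}d\xi$ are smooth functions of $\xi$. Thus $\beta$ is a smooth function of $e^{by}=|z_n|^2|z'|^{-2b/a}$ up to the value $0$. In the same way, near $\xi=1$, the difference $\beta-y$ is a smooth function of $e^{-ay}=|z'|^2|z_n|^{-2a/b}$. So $\Phi$ is smooth and positive on $\mathbb C^n\setminus\{0\}$. By continuity it is plurisubharmonic and satisfies (3) there, and hence it is strictly plurisubharmonic.

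Finally, by (2), all three functions are bounded above near the origin and $\Phi$ tends to $0$. They therefore extend plurisubharmonically across the origin.
\end{proof}

\begin{lemma}\label{glue}
Let $1<b<1/\gamma_*$, and let $W<nq$ be sufficiently close to $nq$. Fix holomorphic coordinates centered at $x_0\in X$. There is a continuous solution $\varphi$ of \eqref{ma}, with data as in Corollary \ref{cor2} for some $A$ and $K$, such that
\begin{enumerate}
\item $\psi^\pm$ are smooth and $\omega$ is a smooth K\"ahler form on $X\setminus\{x_0\}$;
\item $\omega=\ddbar\Phi$ near $x_0$, for a function $\Phi$ as in Proposition \ref{cone};
\item $\psi^-\to-\infty$ at $x_0$, and either $\psi^+\to-\infty$ at $x_0$ or $\psi^+$ is constant.
\end{enumerate}
If $s=p$, we may take $\psi^+$ constant.
\end{lemma}

\begin{proof}
Since $1/\gamma_*=\min\{1+nq/s,\ nq\}$, for $W$ close to $nq$ we have $W>b$ and $s(b-1)<W$. Put $a=(W-b)/(n-1)>0$. From $W<nq$ and $s\le p$ we also get $s(W-n)<W$. So we can choose $L^-$ as in Proposition \ref{cone} with $sL^-<W$. If $s=p$, then $b-1<nq/p=nq-n$, so for $W$ close to $nq$ we may take $L^-=W-n$, that is, $L^+=0$.

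Write $\theta=\ddbar\rho$ on a coordinate ball about $x_0$, and let $\eta$ be a cut-off function in this ball with $\eta=1$ near $x_0$. For small $\epsilon>0$, the function $\epsilon\eta\log|z|^2$ is strictly $\theta$-plurisubharmonic on $X\setminus\{x_0\}$. In the ball, let $\varphi$ be the regularized maximum of this function and $\Phi-\rho-C_1$. For $C_1$ large, $\varphi$ vanishes near the boundary of the ball, and we extend it by zero. Near $x_0$ it equals $\Phi-\rho-C_1$. Add a constant to $\varphi$ so that $\sup_X\varphi=0$ if $\lambda=0$, and so that $\int_Xe^{-\varphi}\omega^n=\int_X\theta^n$ if $\lambda=1$. Define
$$\Omega=e^{-\lambda\varphi}\omega^n,\qquad\psi^+=\eta h^+-C_2,\qquad\psi^-=\psi^+-\log(\Omega/\theta^n).$$
Since $\varphi$ is bounded, $\omega^n$ has no mass at $x_0$. Near $x_0$, the function $\psi^-$ differs from $h^-+\lambda\Phi$ by a smooth function. Hence $\psi^\pm$ are quasi-plurisubharmonic, they are nonpositive for $C_2$ large, and (1)--(3) hold.

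It remains to check integrability. The dilation $\delta_r$ multiplies Lebesgue measure by $r^{2W}$. So a nonzero continuous function $F\ge0$ on $\mathbb C^n\setminus\{0\}$ with $F\circ\delta_r=r^{-2\nu}F$ is integrable near the origin if and only if $\nu<W$. For $e^{-sh^-}$ we have $\nu=sL^-<W$. For $e^{p(h^+-h^-)}$ with $p<\infty$ we have $\nu=p(W-n)$, and $\nu<W$ is equivalent to $W<nq$. If $p=\infty$, then $W<n$ and $e^{h^+-h^-}$ is bounded near the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take the solution $\varphi$ of Lemma \ref{glue}. Apply Lemma \ref{smooth} to the smooth functions $\psi_j^\pm=\chi(\psi^\pm+j)-j$, with $\chi$ as in the proof of Lemma \ref{approx}. We obtain smooth data satisfying \eqref{lp} and \eqref{dsh} with fixed constants, and solutions $\varphi_j\to\varphi$ uniformly. When $\psi^+$ is constant, these volume forms also satisfy \eqref{ric} with a fixed constant.

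On a compact subset of $X\setminus\{x_0\}$ we have $\psi_j^\pm=\psi^\pm$ for large $j$. The metrics $g_j$ are uniformly equivalent to $\theta$ there, by part (2) of Theorem \ref{main1}. The complex Evans-Krylov and Schauder estimates (see \cite{GuZ}) then give $\varphi_j\to\varphi$ in $C^\infty_{loc}(X\setminus\{x_0\})$.

To prove (1), choose $b$ with $1/\alpha<b<1/\gamma_*$. On the $z_n$-axis, $\Phi=c|z_n|^{2/b}$ with $c>0$. Its second difference at the origin is not $O(|z_n|^{2\alpha})$, so $\varphi\notin C^{2\alpha}$. Hence $\|\varphi_j\|_{C^{2\alpha}}\to\infty$.

For small $r>0$, let $y_r$ be a point on the $z_n$-axis with $\Phi(y_r)=r^2$. Then $d_\theta(x_0,y_r)\le Cr^b$. Every path from $x_0$ to $y_r$ crosses the compact shell $\{r^2/4\le\Phi\le r^2\}$. By homogeneity, the infimum of the $\omega$-lengths of paths crossing this shell is $c_0r$, with $c_0>0$ independent of $r$. Since $g_j\to g$ on the shell,
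$$\liminf_{j\to\infty}\frac{d_{g_j}(x_0,y_r)}{d_\theta(x_0,y_r)^\alpha}\ge C^{-1}r^{1-b\alpha}.$$
The right side tends to infinity as $r\to0$, which proves (1).

In case (2) we have $1/\gamma_*=1+nq/s$, and the assumption on $t$ reads $t(nq/s-1)>2nq$. So we can choose $b<1/\gamma_*$ with $t(b-2)>2nq>2W$. The function $F=|\partial\Phi/\partial z_n|^t$ is not identically zero and satisfies $F\circ\delta_r=r^{-t(b-2)}F$. It is therefore not integrable near the origin. By Fatou's lemma, $\|\nabla\varphi_j\|_{L^t}\to\infty$.
\end{proof}

\end{document}
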